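\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Iso}{\operatorname{Iso}}

\begin{document}

\title{Circularly ordered systems and quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{circular order, tame dynamical system, Rosenthal space,
quadratic variation, James function space}
\subjclass[2020]{Primary 37B05, 46B03; Secondary 54H15, 26A45}

\begin{abstract}
We give a short elementary proof of the theorem of Glasner and
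Megrelishvili that every compact circularly ordered dynamical system is
representable on a Rosenthal Banach space and is tame. The representing
space is explicit. It is the completion of the continuous functions of
bounded variation in the quadratic variation norm. The proof uses neither
an interpolation construction nor Rosenthal's dichotomy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note concerns compact dynamical systems whose translations preserve a
\emph{circular order} (a \emph{c-order}). Orientation preserving actions on
the circle and Sturmian subshifts are the standard examples. Glasner and
Megrelishvili proved in \cite[Theorem 4.5]{GM-co} that every such system,
metrizable or not, has a faithful representation on a \emph{Rosenthal}
Banach space, that is, on a space with no subspace isomorphic to $l_1$.
Consequently the system is tame. Their argument produces the space
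indirectly, which suggests the following question.

\begin{question} \label{q:1}
Can one write down the representing space and check by hand that it is
Rosenthal?
\end{question}

Tame systems go back to K\"ohler \cite{Koh}, and their connection with
Rosenthal spaces was established in \cite{GM-rose}. The proof in
\cite{GM-co} has three steps. First, continuous functions of bounded
variation separate points, by a theorem of Nachbin \cite{Nach}. Second, a
bounded family of functions with uniformly bounded variation contains no
independent sequence \cite{Me-Helly}. Third, by a general criterion
\cite[Theorem 6.5]{GM-rose}, an invariant point separating family with no
independent sequence yields a Rosenthal representation. Most of the work lies in this
criterion. It rests on results of Rosenthal \cite{Ro} and Talagrand
\cite{Tal} about pointwise compactness, and on an equivariant form of the
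Davis--Figiel--Johnson--Pe{\l}czy\'nski construction \cite{DFJP}.
The theorem is treated again in \cite[Theorem 13.3]{Me-co} and
\cite[Theorem 11.65]{Me-book}, and it has analogues for dendrons
\cite{GM-D} and median algebras \cite{Me-med}. To our knowledge, all the
existing proofs go through this criterion or the construction behind it.

\medskip

We answer Question \ref{q:1} affirmatively, and so reprove the theorem in
full (Theorem \ref{t:main}) without the second and third steps. The space
$V(X)$ is obtained by completing the continuous functions of bounded
variation in the quadratic variation norm. Order preserving maps act on it
by contractions. Two estimates show that it is Rosenthal.
\begin{enumerate}
\item Many vectors of the unit ball always have a signed average which is
small in the \emph{supremum} norm (Lemma \ref{l:signs}).
\item A function which is small in the supremum norm is almost orthogonal
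to a given function of bounded variation (Lemma \ref{l:ineq}).
\end{enumerate}
Thus a sum of $k$ suitable signed averages has norm at most $\sqrt{2k}$,
whereas in $l_1$ its norm would grow like $k$. Beyond the definitions, we use
only Urysohn's lemma and, for tameness, the Stone--Weierstrass theorem.
As in \cite{GM-co}, the theorem has a consequence for homeomorphism groups
(Corollary \ref{c:groups}).

\medskip

The ingredients have classical sources. Quadratic variation is due to
Wiener \cite{Wi}, and James \cite{Ja} brought it into Banach space theory.
For $X=[0,1]$ our space is, up to one dimension and an equivalent norm, the
James function space $JF$ of Lindenstrauss and Stegall \cite{LS}. They
proved that $JF$ does not contain $l_1$. Other proofs, of a topological
nature, were given by Kisliakov \cite{Kis} and by Argyros, Manoussakis and
Petrakis \cite{AMP}. Our argument for this point is a gliding hump, as is
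usual for spaces of James type. Lemma \ref{l:signs} uses the familiar device
of controlling a random sum on a finite net (compare \cite{Du}; random
series in variation spaces are studied in \cite{PX}). The idea of using
bounded variation, and the separating functions of Lemma \ref{l:sep}, come
from \cite{GM-co}. What we add is the observation that a space of type $JF$
already carries the required representation, together with a short proof,
valid for every c-ordered compact space, that it is Rosenthal.

\section{Preliminaries}

Compact spaces are nonempty and Hausdorff, and Banach spaces are real. We
write $\|\cdot\|_\infty$ for the supremum norm on $C(X)$. On $\R^n$ we write
$|\cdot|_1$ for the $l_1$-norm, $|\cdot|_2$ for the Euclidean norm and
$\langle\cdot,\cdot\rangle$ for the inner product.

Throughout, $S$ is a topological monoid. A \emph{compact $S$-system} is a
compact space $X$ with a jointly continuous action $S\times X\to X$. For
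$f\in C(X)$ and $s\in S$ put $(fs)(x):=f(sx)$. Since $X$ is compact, the map
$s\mapsto fs$ is continuous from $S$ to $(C(X),\|\cdot\|_\infty)$.

A bounded sequence $(v_j)$ in a normed space is an \emph{$l_1$-sequence} if
for some $\delta>0$ we have
$\|\sum c_jv_j\|\ge\delta\sum|c_j|$ for all finitely supported real
sequences $(c_j)$. A Banach space is Rosenthal exactly when it has no
$l_1$-sequence. A \emph{signed average} of $v_1,\dots,v_N$ is a vector
$\frac1N\sum_{j=1}^N\eps_jv_j$ with $\eps_j=\pm1$.

\begin{defin} \label{d:rep}
(See \cite{GM-rose,GM-co}.) Let $X$ be a compact $S$-system.
\begin{enumerate}
\item A (faithful, strongly continuous) \emph{representation} of $(S,X)$ on
a Banach space $V$ is a pair $(h,\alpha)$ with the following properties.
The map $h$ assigns to each $s\in S$ a linear contraction of $V$, with
$h(e)=\mathrm{id}$ and $h(st)=h(t)h(s)$, and $s\mapsto h(s)v$ is norm
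continuous for every $v\in V$. The map $\alpha$ is a topological embedding
of $X$ into the weak$^*$ compact unit ball of $V^*$, and
\[
\alpha(sx)(v)=\alpha(x)(h(s)v)\qquad(s\in S,\ x\in X,\ v\in V).
\]
\item $(S,X)$ is \emph{Rosenthal representable}, or $\mathrm{WRN}$, if it
has a representation on some Rosenthal space.
\item $(S,X)$ is \emph{tame} if no orbit $fS$, $f\in C(X)$, contains an
$l_1$-sequence for the norm $\|\cdot\|_\infty$.
\end{enumerate}
\end{defin}

\section{C-ordered spaces and their cycles}

A \emph{c-order} on a set $X$ is a ternary relation $[a,b,c]$ on triples of
distinct points which is invariant under cyclic permutations, holds for
exactly one of $(a,b,c)$ and $(a,c,b)$, and is transitive: $[a,b,c]$ and
$[a,c,d]$ imply $[a,b,d]$.

Each point $a\in X$ determines a linear order $\le_a$, the \emph{cut} at $a$.
Its least element is $a$, and for the other points $x<_ay$ means $[a,x,y]$.
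The relation $[x,y,z]$ holds exactly when one of the cyclic permutations of
$(x,y,z)$ is strictly increasing for $\le_a$ \cite[p.~35]{Cech}.

For $a\ne b$ let $(a,b):=\{x:[a,x,b]\}$ and
\[
[a,b]:=(a,b)\cup\{a,b\}=X\setminus(b,a),
\]
and let $[a,a]:=\{a\}$. A \emph{c-ordered compact space} is a compact space
with a c-order whose intervals $(a,b)$ generate the topology. We shall only
need that these intervals are open, so that the sets $[a,b]$ are closed.

\begin{defin} \label{d:cycle}
(See \cite[Section 2]{GM-co}.) A tuple $\xi=(x_1,\dots,x_n)$ in $X$, with
$n\ge1$, is a \emph{cycle} if
\begin{enumerate}
\item $[x_i,x_j,x_k]$ whenever $i<j<k$ and these three points are distinct;
\item the positions occupied by any one point are consecutive modulo $n$.
\end{enumerate}
A compact $S$-system $X$ is \emph{c-ordered} if $X$ is a c-ordered compact
space and $s\xi:=(sx_1,\dots,sx_n)$ is a cycle for every cycle $\xi$ and
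every $s\in S$.
\end{defin}

\begin{lem} \label{l:cycles}
Every nonempty finite subset of $X$ can be listed, without repetitions, as a
cycle. For any $a\in X$, every cycle has a cyclic shift which is
nondecreasing for $\le_a$.
\end{lem}

\begin{proof}
For the first assertion, list the set in increasing order for some cut. For
the second, shift the cycle so that the copies of its least entry come
first. If $i<j$ and $x_1,x_i,x_j$ are distinct, then $[x_1,x_i,x_j]$. As
$x_1$ is the least of the three, this means that $x_i<_ax_j$.
\end{proof}

\section{The quadratic variation norm}

In this section $X$ is a c-ordered compact space.

\subsection{Two norms}

For $f\in C(X)$ and a cycle $\xi=(x_1,\dots,x_n)$, record the initial value
and the increments of $f$ around $\xi$ in the vector
\[
D_\xi f:=\bigl(f(x_1),\ f(x_2)-f(x_1),\ \dots,\ f(x_n)-f(x_{n-1}),\
f(x_1)-f(x_n)\bigr)\in\R^{n+1}.
\]

\begin{defin} \label{d:V}
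Taking suprema over all cycles, put
\[
\|f\|_{\BV}:=\sup_\xi|D_\xi f|_1,\qquad \|f\|:=\sup_\xi|D_\xi f|_2 .
\]
Let $W:=\{f\in C(X):\|f\|_{\BV}<\infty\}$, and let $V(X)$ be the completion
of $(W,\|\cdot\|)$.
\end{defin}

Each $D_\xi$ is linear, and single points are cycles. Hence both expressions
are norms on $W$, and
\begin{equation} \label{e:norms}
\|f\|_\infty\le\|f\|\le\|f\|_{\BV}.
\end{equation}

\begin{lem} \label{l:ineq}
For all $f,g\in W$,
\begin{align}
\|f\|^2&\le 2\|f\|_{\BV}\|f\|_\infty, \label{e:interp}\\
\|f+g\|^2&\le\|f\|^2+\|g\|^2+4\|f\|_{\BV}\|g\|_\infty. \label{e:orth}
\end{align}
\end{lem}

\begin{proof}
The coordinates of $D_\xi g$ have absolute value at most $2\|g\|_\infty$, so
\[
|\langle D_\xi f,D_\xi g\rangle|\le2\|f\|_{\BV}\|g\|_\infty .
\]
Taking $g=f$ gives \eqref{e:interp}. Expanding $|D_\xi f+D_\xi g|_2^2$ gives
\eqref{e:orth}.
\end{proof}

\subsection{Functions of bounded variation separate points}

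The next lemma also follows from Nachbin's theorem, as in \cite{GM-co}. We
include a direct proof.

\begin{lem} \label{l:sep}
For distinct $a,b\in X$ there is $f\in W$ with $f(a)=0$, $f(b)=1$ and
$\|f\|_{\BV}\le3$. Moreover, $W$ is dense in $(C(X),\|\cdot\|_\infty)$.
\end{lem}

\begin{proof}
By Urysohn's lemma there is a continuous $g:X\to[0,1]$ with $g(a)=0$ and
$g(b)=1$. The closed sets $[a,b]$ and $[b,a]$ cover $X$ and meet in
$\{a,b\}$. Define
\[
f(x):=\max_{[a,x]}g\quad\text{for }x\in[a,b],\qquad
f(x):=\max_{[x,a]}g\quad\text{for }x\in[b,a].
\]
Both formulas give $f(a)=0$ and $f(b)=1$.

To check continuity, work inside $[a,b]$ with the order $\le_a$. The rays
$[a,y]$ and $[y,b]$ are closed, so by compactness every nonempty closed set
has a least point. Let $0\le t\le1$. The set $\{f\ge t\}$ is the closed ray
starting at the least point of $\{g\ge t\}$. The set $\{f>t\}$ is open, being
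the union of $\{g>t\}$ and the rays $\{x:x>_ay\}$ with $g(y)>t$. So $f$ is
continuous on $[a,b]$. The same argument for the reversed c-order applies to
$[b,a]$. Thus $f\in C(X)$.

With respect to $\le_a$, the function $f$ is nondecreasing up to $b$ and
nonincreasing from $b$ on. By Lemma \ref{l:cycles}, its values along a
suitable shift of any cycle first rise and then fall. They lie in $[0,1]$,
so the absolute increments around the cycle add up to at most $2$. Hence
$\|f\|_{\BV}\le3$.

Finally, $W$ contains the constants, and $\|\,|u|\,\|_{\BV}\le\|u\|_{\BV}$
for $u\in W$. A point separating vector sublattice of $C(X)$ which contains
the constants is dense, by the Stone--Weierstrass theorem.
\end{proof}

\subsection{The space $V(X)$ is Rosenthal}

\begin{lem} \label{l:signs}
Let $m\in\N$ and $N=m^4$. Any $f_1,\dots,f_N\in W$ with $\|f_j\|\le1$ have a
signed average $g$ with $\|g\|_\infty\le2/m$.
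\end{lem}

\begin{proof}
Let $F:=(f_1,\dots,f_N):X\to\R^N$. By \eqref{e:norms},
$|F(x)|_2^2\le N$ for all $x$. Call a finite set $P\subset X$
\emph{separated} if $|F(p)-F(q)|_2>m$ for all distinct $p,q\in P$. If such a
set has $n\ge2$ points, list it as a cycle $(x_1,\dots,x_n)$ and put
$x_{n+1}:=x_1$. Then
\[
nm^2\le\sum_{i=1}^n|F(x_{i+1})-F(x_i)|_2^2\le\sum_{j=1}^N\|f_j\|^2\le m^4 .
\]
So separated sets have at most $m^2$ points. Fix one, $P$, of the largest
size. Then for every $x\in X$ there is $p\in P$ with $|F(x)-F(p)|_2\le m$.

Averaging over all $\eps\in\{-1,1\}^N$ cancels the mixed terms and gives
\[
2^{-N}\sum_{\eps}\ \sum_{p\in P}\langle\eps,F(p)\rangle^2
=\sum_{p\in P}|F(p)|_2^2\le m^2N=m^6 .
\]
Hence some $\eps$ satisfies $|\langle\eps,F(p)\rangle|\le m^3$ for all
$p\in P$. For $x$ and $p$ as above, since $|\eps|_2=m^2$,
\[
|\langle\eps,F(x)\rangle|
\le|\langle\eps,F(p)\rangle|+|\eps|_2\,|F(x)-F(p)|_2\le2m^3 .
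\]
Take $g:=\frac1N\sum_j\eps_jf_j$.
\end{proof}

\begin{thm} \label{t:Ros}
The Banach space $V(X)$ is Rosenthal.
\end{thm}

\begin{proof}
Suppose that $(v_j)$ is an $l_1$-sequence in the unit ball of $V(X)$, with
constant $2\delta$. Choose $f_j\in W$ with $\|f_j\|\le1$ and
$\|f_j-v_j\|\le\delta$. Then $(f_j)$ is an $l_1$-sequence with constant
$\delta$.

Put $u_0:=0$. Given $u_{k-1}\in W$, apply Lemma \ref{l:signs} to a long
enough block of the $f_j$, disjoint from the blocks used before. This gives
a signed average $g_k$ of that block with
\[
4\|u_{k-1}\|_{\BV}\|g_k\|_\infty\le1 .
\]
Put $u_k:=u_{k-1}+g_k\in W$. Since $\|g_k\|\le1$, inequality \eqref{e:orth}
yields $\|u_k\|^2\le\|u_{k-1}\|^2+2$. On the other hand, $u_k$ is a linear
combination of the $f_j$ whose coefficients have absolute values adding up
to $k$. Therefore
\[
\delta k\le\|u_k\|\le\sqrt{2k}\qquad\text{for all }k,
\]
which is impossible.
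\end{proof}

\section{Every c-ordered system is representable on $V(X)$}

\subsection{The representation}

\begin{thm} \label{t:main}
Let $S$ be a topological monoid and $X$ a c-ordered compact $S$-system, not
necessarily metrizable. Then $(S,X)$ has a faithful, strongly continuous
representation on the Rosenthal space $V(X)$. Thus $(S,X)$ is
$\mathrm{WRN}$. It is also tame.
\end{thm}

\begin{proof}
Write $V:=V(X)$. This space is Rosenthal by Theorem \ref{t:Ros}.

\smallskip
\emph{The operators.} For $s\in S$ and a cycle $\xi$, the tuple $s\xi$ is a
cycle and $D_\xi(fs)=D_{s\xi}f$. Hence
\begin{equation} \label{e:contr}
\|fs\|_{\BV}\le\|f\|_{\BV},\qquad\|fs\|\le\|f\|\qquad(f\in W).
\end{equation}
So $f\mapsto fs$ maps $W$ into itself and extends to a linear contraction
$h(s)$ of $V$. Clearly $h(e)=\mathrm{id}$ and $h(st)=h(t)h(s)$. For
$f\in W$, by \eqref{e:interp} and \eqref{e:contr},
\[
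\|fs-ft\|^2\le4\|f\|_{\BV}\|fs-ft\|_\infty\longrightarrow0
\qquad\text{as }s\to t .
\]
Since $W$ is dense in $V$ and the $h(s)$ are contractions, $s\mapsto h(s)v$
is norm continuous for every $v\in V$.

\smallskip
\emph{The embedding.} By \eqref{e:norms}, evaluation at $x\in X$ extends
from $W$ to a functional $\alpha(x)\in V^*$ of norm at most $1$. For $v\in V$
the function $x\mapsto\alpha(x)(v)$ is a uniform limit of members of $W$, so
$\alpha$ is weak$^*$ continuous. It is injective by Lemma \ref{l:sep}, and
hence an embedding, because $X$ is compact. The identity
$\alpha(sx)(v)=\alpha(x)(h(s)v)$ holds on $W$ by definition, and on $V$ by
density.

\smallskip
\emph{Tameness.} Let $f\in C(X)$, let $(s_j)$ be a sequence in $S$, and let
$\delta>0$. By Lemma \ref{l:sep} there is $u\in W$ with
$\|f-u\|_\infty\le\delta/2$. By \eqref{e:contr} we have $\|us_j\|\le\|u\|$.
So Lemma \ref{l:signs}, after rescaling, provides signs with
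\[
\Bigl\|\frac1N\sum_{j=1}^N\eps_j\,fs_j\Bigr\|_\infty
\le\frac\delta2+\frac{2\|u\|}m,\qquad N=m^4 .
\]
For large $m$ the right side is less than $\delta$. As $\delta$ was
arbitrary, $(fs_j)$ is not an $l_1$-sequence.
\end{proof}

\subsection{Groups of c-order preserving homeomorphisms}

Let $H_+(X)$ be the group of c-order preserving homeomorphisms of $X$, with
the compact open topology. Let $\Iso(V)$ be the group of surjective linear
isometries of $V$, with the strong operator topology. We recover
\cite[Theorem 4.6]{GM-co}, now with a concrete space.

\begin{cor} \label{c:groups}
For every c-ordered compact space $X$, the topological group $H_+(X)$ embeds
in $\Iso(V(X))$.
\end{cor}

\begin{proof}
By Theorem \ref{t:main}, $g\mapsto h(g^{-1})$ is a continuous injective
homomorphism into $\Iso(V(X))$. Suppose that $h(g_i^{-1})\to\mathrm{id}$ for
some net $(g_i)$. By \eqref{e:norms}, $\|fg_i^{-1}-f\|_\infty\to0$ for all
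$f\in W$, and hence for all $f\in C(X)$, by Lemma \ref{l:sep}. Since $C(X)$
generates the uniformity of $X$, the maps $g_i^{-1}$ converge uniformly to
the identity. So $g_i\to e$ in $H_+(X)$.
\end{proof}

\subsection{Some notes on the space $V(X)$}

\begin{remarks} \
\begin{enumerate}
\item If $X$ is metrizable, then $V(X)$ is separable. Indeed, each ball of
$(W,\|\cdot\|_{\BV})$ is separable in $C(X)$, hence also in $V(X)$, by
\eqref{e:interp}.
\item By Lemma \ref{l:sep}, $\|\alpha(x)-\alpha(y)\|\ge1/3$ for $x\ne y$. So
for uncountable metrizable $X$ the space $V(X)$ has a nonseparable dual. It
is then Rosenthal but not Asplund.
\item Let $X=[0,1]$ with its natural c-order. The piecewise linear
interpolants of $f\in W$ are bounded for $\|\cdot\|_{\BV}$ and converge
uniformly to $f$. By \eqref{e:interp} they converge in $V(X)$. Thus $V(X)$
is the completion of the absolutely continuous functions, and
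$f\mapsto(f(0),f')$ extends to an isomorphism $V(X)\cong\R\oplus JF$.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{AMP}
S.A. Argyros, A. Manoussakis and M. Petrakis,
\emph{Function spaces not containing $\ell_1$},
Israel J. Math. \textbf{135} (2003), 29--81.

\bibitem{Cech}
E. \v{C}ech, \emph{Point Sets}, Academia, Prague, 1969.

\bibitem{DFJP}
W.J. Davis, T. Figiel, W.B. Johnson and A. Pe{\l}czy\'nski,
\emph{Factoring weakly compact operators},
J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem{Du}
R.M. Dudley, \emph{The sizes of compact subsets of Hilbert space and
continuity of Gaussian processes},
J. Funct. Anal. \textbf{1} (1967), 290--330.

\bibitem{GM-rose}
E. Glasner and M. Megrelishvili, \emph{Representations of dynamical systems
on Banach spaces not containing $l_1$},
Trans. Amer. Math. Soc. \textbf{364} (2012), 6395--6424.

\bibitem{GM-co}
E. Glasner and M. Megrelishvili, \emph{Circularly ordered dynamical
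systems}, arXiv:1608.05091. Numbering follows the version of August 29, 2016.

\bibitem{GM-D}
E. Glasner and M. Megrelishvili, \emph{Group actions on treelike compact
spaces}, arXiv:1806.09876.

\bibitem{Ja}
R.C. James, \emph{A non-reflexive Banach space isometric with its second
conjugate space}, Proc. Nat. Acad. Sci. USA \textbf{37} (1951), 174--177.

\bibitem{Kis}
S.V. Kisliakov, \emph{A remark on the space of functions of bounded
$p$-variation}, Math. Nachr. \textbf{119} (1984), 137--140.

\bibitem{Koh}
A. K\"ohler, \emph{Enveloping semigroups for flows},
Proc. Royal Irish Acad. \textbf{95A} (1995), 179--191.

\bibitem{LS}
J. Lindenstrauss and C. Stegall, \emph{Examples of separable spaces which do
not contain $\ell_1$ and whose duals are non-separable},
Studia Math. \textbf{54} (1975), 81--105.

\bibitem{Me-Helly}
M. Megrelishvili, \emph{A note on tameness of families having bounded
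variation}, arXiv:1412.1515.

\bibitem{Me-co}
M. Megrelishvili, \emph{Circular orders: topology and continuous actions},
arXiv:2512.17314.

\bibitem{Me-med}
M. Megrelishvili, \emph{Tameness of actions on finite-rank median algebras},
arXiv:2601.01681.

\bibitem{Me-book}
M. Megrelishvili, \emph{Topological group actions and Banach
representations}, book draft, December 2026, arXiv:2612.48855.

\bibitem{Nach}
L. Nachbin, \emph{Topology and Order}, Van Nostrand, Princeton, 1965.

\bibitem{PX}
G. Pisier and Q. Xu, \emph{Random series in the real interpolation spaces
between the spaces $v_p$},
Probab. Theory Related Fields \textbf{76} (1987), 457--466.

\bibitem{Ro}
H.P. Rosenthal, \emph{A characterization of Banach spaces containing $l_1$},
Proc. Nat. Acad. Sci. USA \textbf{71} (1974), 2411--2413.

\bibitem{Tal}
M. Talagrand, \emph{Pettis integral and measure theory},
Mem. Amer. Math. Soc. \textbf{51} (1984).

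\bibitem{Wi}
N. Wiener, \emph{The quadratic variation of a function and its Fourier
coefficients}, J. Math. and Phys. \textbf{3} (1924), 72--94.

\end{thebibliography}

\end{document}
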